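\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\oW}{\overline{W}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Undecidability of generation]{Undecidability of semigroup generation for elliptic operators with polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether the operator $\Delta+F\cdot\nabla$, where $F$ is a cubic vector field with rational coefficients, has a realization generating a strongly continuous semigroup in $L^p(\R^N)$. The dimension $N$ is fixed. For $(1+|x|^\alpha)\Delta+F\cdot\nabla-c|x|^\beta$, with $\alpha>2$, $\beta>\alpha-2$, $c>0$ and a polynomial drift of degree $d$, we find three regimes. Generation always holds if $d<\beta+1$, it is governed by an explicit critical exponent if $d=\beta+1$, and it is undecidable for every odd $d>\beta+1$. Uniqueness of bounded solutions and existence of an invariant probability measure are also undecidable for cubic drifts. For polynomial diffusion matrices $Q\ge I$ and $N\ge17$, the same holds for the generation of analytic semigroups and for the spectral gap.
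\end{abstract}

\maketitle

\section{Introduction}

Whether a second order elliptic operator with unbounded coefficients generates a semigroup in $L^p(\R^N)$ depends on a balance at infinity between diffusion, drift and potential. Coefficients of polynomial type are the usual testing ground for this question. We begin with what is known about them.

The exponents $p$ for which $(1+|x|^\alpha)\Delta$ generates an analytic semigroup are studied in \cite{MS}. A radial drift is added in \cite{MST} and a radial potential in \cite{CRT}. For the scale invariant radial operators, a necessary and sufficient condition is found in \cite{MOSS}. S.E. Boutiah, F. Gregorio, A. Rhandi and C. Tacelli \cite{BGRT} treat the complete operator
\[
(1+|x|^\alpha)\Delta+b|x|^{\alpha-2}x\cdot\nabla-c|x|^\beta,\qquad \alpha>2,\ \beta>\alpha-2,\ b\in\R,\ c>0 .
\]
They obtain an analytic, compact and ultracontractive semigroup for every $1<p<\infty$. The range $\alpha<2$ is covered by \cite{BCGT}. For coefficients without symmetry there are general sufficient conditions, which ask the potential to control the divergence of the drift, see \cite{AMP,MPPS,MPRS}.

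One would like to have a necessary and sufficient condition which applies to arbitrary polynomial coefficients. In this paper we show that no effective condition of this kind exists. Consider
\begin{equation}\label{eq:AF}
A_F=(1+|x|^\alpha)\Delta+F\cdot\nabla-c|x|^\beta,\qquad \alpha>2,\ \beta>\alpha-2,\ c>0,
\end{equation}
where $F$ is a polynomial vector field of degree $d$. If $d<\beta+1$, which is the growth regime of \cite{BGRT}, generation holds for all $p$. If $d=\beta+1$, we identify the critical exponent $p$ in terms of the invariant measures of the flow of $F$ at infinity (Theorem \ref{th:critical}).

Our main result, Theorem \ref{th:main}, concerns odd degrees $d>\beta+1$. In a fixed dimension, we construct a computable sequence of drifts $F_j$ of degree $d$ with the following property. If the $j$-th Turing machine does not halt, then $A_{F_j}$ generates a positive, compact and ultracontractive semigroup in every $L^p(\R^N)$. If it halts, then no extension of $(A_{F_j},C_c^\infty(\R^N))$ generates a strongly continuous semigroup in any $L^p(\R^N)$. Apart from compactness, the same is true of $\Delta+F_j\cdot\nabla$ with cubic $F_j$. It follows that every recursively enumerable family of sufficient conditions for generation is incomplete.

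Two further results are proved by the same method. For $\Delta+F\cdot\nabla$ with cubic $F$, no algorithm distinguishes an exponentially ergodic diffusion from an explosive one (Theorem \ref{th:Cb}). For polynomial matrices $Q\ge I$, no algorithm distinguishes between generation of analytic semigroups in all $L^p$-spaces and generation in none. Nor can it distinguish between $-\dv(Q\nabla)$ having discrete spectrum in $[1,\infty)$ and having spectrum $[0,\infty)$ (Theorem \ref{th:analytic}).

The closest earlier work is that of M. Korda \cite{Ko}, who proved that Lyapunov stability of homogeneous polynomial vector fields is undecidable; see \cite{SLL} for asymptotic stability. Our passage from $\R^n$ to a sphere is the projective lift used in \cite{Ko}. Stability of an ordinary differential equation need not survive the addition of a Laplacian, and a single unstable orbit need not cause explosion. We therefore need a different reduction, which produces $C^2$ Lyapunov functions in one case and an open set of unstable orbits in the other. Undecidability is also known for the spectral gap of spin systems in the thermodynamic limit \cite{CPW} and for the stability of constrained random walks \cite{Ga}. It is known for semiboundedness and essential self-adjointness of general polynomial bosonic Hamiltonians \cite{CJMM,RMS}, which are differential operators of arbitrary order. The operators considered here are scalar, real and of second order, and they satisfy the maximum principle. Our starting point is Hilbert's tenth problem. The idea of detecting integer zeros by a real inequality is due to D. Richardson \cite{Ri}.

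Section \ref{sec:fields} encodes a Diophantine equation in the averages of a polynomial along a periodic flow, and then lowers the degree to three. Section \ref{sec:Cb} deals with spaces of continuous functions. The main result is proved in Section \ref{sec:Lp}. Analytic semigroups and the spectrum are the subject of Section \ref{sec:analytic}.

\medskip
{\bf Notation.} Throughout, $1<p<\infty$ and $\N_0=\N\cup\{0\}$. The ball of radius $R$ centered at the origin is $B(R)$, and $\Sp^{N-1}$ is the unit sphere of $\R^N$. For a vector field $X$ we write $Xu=X\cdot\nabla u$. The notation $f\asymp g$ means that $C^{-1}g\le f\le Cg$.

All our elliptic operators $A$ have a $C^2$ diffusion matrix bounded below by $I$, locally H\"older lower order coefficients and a nonnegative potential. We denote by $T_R(t)$ the semigroup of $A$ in $B(R)$ with Dirichlet conditions. For $f\ge0$ the functions $T_R(t)f$ increase with $R$. Their limit defines the minimal semigroup $T(t)$, which is positive and contractive in the sup-norm, see \cite[Chapter 2]{LB}.

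We say that $A$ \emph{generates in $L^p$} if some extension of $(A,C_c^\infty(\R^N))$ generates a strongly continuous semigroup in $L^p(\R^N)$. We call $A$ \emph{ill posed} if it generates in no $L^p$. We call $A$ \emph{well posed} if, for every $p$, the minimal semigroup is strongly continuous in $L^p(\R^N)$ with a generator extending $(A,C_c^\infty(\R^N))$, and if it is ultracontractive, that is, bounded from $L^2$ to $L^\infty$ for $t>0$.

\section{Construction of the auxiliary vector fields}\label{sec:fields}

Fix a set $\Ha\subset\N$ which is recursively enumerable and not recursive, for instance the set of indices of the Turing machines that halt. By the nine unknowns theorem of Matiyasevich (see \cite{Jo}), there is a polynomial $\mathcal P(j,t_1,\dots,t_9)$ with integer coefficients such that $j\in\Ha$ if and only if $\mathcal P(j,\cdot)$ has a zero in $\N_0^9$. We fix $k\ge9$ and regard $P=\mathcal P(j,\cdot)$ as a polynomial in $k$ unknowns.

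A constant is \emph{effective} if it can be computed from $j$. In particular, any bound independent of $j$ may be taken effective. The polynomials constructed below have rational coefficients that can be computed from $j$, and their degrees are bounded independently of $j$.

\begin{proposition}\label{pr:flow}
Let $n=k+4$. One can compute a polynomial $h\ge1$ on $\R^n$, a polynomial map $E:\R^n\to\R^4$ and a divergence free vector field $X$, with $hX$ polynomial, whose flow $\Phi_\tau$ is $2\pi$-periodic and preserves the Euclidean norm. Setting
\[
W=|E|^2-1,\qquad \oW(\xi)=\frac1{2\pi}\int_0^{2\pi}W(\Phi_\tau\xi)\,d\tau,
\]
the following hold.
\begin{enumerate}[(i)]
\item If $j\notin\Ha$, then $\oW\ge3$ on $\R^n$.
\item If $j\in\Ha$, then $\oW(\xi^*)\le-\frac12$ for some $\xi^*\in\R^n$.
\item There is $\psi\in C^\infty(\R^n)$ such that $W+X\psi=\oW$. The function $\psi$ and its derivatives up to order three are bounded by $C(1+|\xi|)^\kappa$, with $C$ effective and $\kappa\in\N$ independent of $j$.
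\end{enumerate}
\end{proposition}

\begin{proof}
Write $\xi=(y,w,z)\in\R^k\times\C\times\C$, with $w=w_1+iw_2$ and $z=z_1+iz_2$, and put $\nu=(y_1^2,\dots,y_k^2)$. Let $M=M_0(1+|y|^2)^{\deg\mathcal P}$. We choose the effective integer $M_0\geq 1$ so that
\begin{equation}\label{eq:lip}
|P(\nu)-P(\nu')|\le M|\nu-\nu'|_\infty\qquad\text{if }|\nu-\nu'|_\infty\le1 .
\end{equation}
We also take $M_0$ large compared with the constants $C_k$ below, which depend only on $k$. For $t\in\R$ set
\[
\Theta(y,t)=2\sum_{l=1}^k\nu_l\arctan\big(M^9(t-l)\big),\qquad
\Theta_0(y,t)=\pi\sum_{l=1}^k\nu_l\operatorname{sgn}(t-l).
\]
Since $\sum_l\nu_l\le M$, we have
\begin{equation}\label{eq:step}
|\Theta(y,t)-\Theta_0(y,t)|\le\frac{2M^{-8}}{\dist(t,\{1,\dots,k\})}.
\end{equation}
Define
\[
\Phi_\tau(y,w,z)=\Big(y,\ e^{i\tau}w,\ z\,e^{i\Theta(y,\re(e^{i\tau}w))-i\Theta(y,w_1)}\Big).
\]
This is a $2\pi$-periodic flow which preserves $|\xi|$. Its generator
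\[
X=w_1\partial_{w_2}-w_2\partial_{w_1}-w_2\,\partial_t\Theta(y,w_1)\,(z_1\partial_{z_2}-z_2\partial_{z_1})
\]
is divergence free, and $hX$ is polynomial for $h=\prod_{l=1}^k\big(1+M^{18}(w_1-l)^2\big)$. Finally let
\[
E=2M^2E_0,\qquad E_0=\big(z_1-1,\ z_2,\ |w|^2-(k+2)^2,\ P(\nu)\big).
\]
Along an orbit, $y$ and $|w|$ are constant, and $z=z_0e^{i\Theta(y,w_1)}$ for some constant $z_0\in\C$.

(i) Suppose that $\oW<3$ on some orbit. Then the mean of $|E_0|^2$ on this orbit is less than $M^{-4}$. Hence $|P(\nu)|<M^{-2}$ and $k+1<|w|<k+3$. For $l=0,\dots,k$, the coordinate $w_1$ spends at least a fraction $1/C_k$ of the period in $[l+\frac14,l+\frac34]$. So this interval contains a point $t_l$ with
\[
|z_0e^{i\Theta(y,t_l)}-1|\le C_kM^{-2}.
\]
In particular $|z_0|\ge\frac12$. Since $\Theta_0(y,t_l)-\Theta_0(y,t_{l-1})=2\pi\nu_l$, estimate \eqref{eq:step} gives $|e^{2\pi i\nu_l}-1|\le C_kM^{-2}$ for $l=1,\dots,k$. Thus $|\nu-\nu'|_\infty\le C_kM^{-2}$ for some $\nu'\in\N_0^k$. By \eqref{eq:lip}, $|P(\nu')|\le M^{-2}+C_kM^{-1}<1$. Therefore $P(\nu')=0$ and $j\in\Ha$.

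(ii) Choose $y$ such that $\nu\in\N_0^k$ and $P(\nu)=0$. Then $e^{i\Theta_0(y,t)}$ is constant for $t\notin\{1,\dots,k\}$. Consider the orbit on which $|w|=k+2$ and $z_0$ is the inverse of this constant. On it, $|E_0|=|e^{i(\Theta-\Theta_0)}-1|$ almost everywhere. The fraction of the period during which $\dist(w_1,\{1,\dots,k\})\le M^{-5}$ is at most $C_kM^{-5}$. At all other times $|E_0|\le2M^{-3}$, by \eqref{eq:step}. Hence $\oW\le C_kM^{-1}-1\le-\frac12$.

(iii) Let $\psi(\xi)=-\frac1{2\pi}\int_0^{2\pi}\tau\,W(\Phi_\tau\xi)\,d\tau$. An integration by parts in $\tau$ gives $X\psi=\oW-W$. The bounds follow from the formula for $\Phi_\tau$ and the chain rule, because $\arctan t$ and $e^{it}$ are bounded on $\R$ together with all their derivatives.
\end{proof}

\begin{remark}\label{rm:bump}
Every nonempty open set invariant under $\Phi_\tau$ contains the support of a nonzero function $0\le\chi_0\in C_c^\infty(\R^n)$ with $X\chi_0=0$. It suffices to average a bump function over the period.
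\end{remark}

We next transfer these objects to the sphere $\Sp^n$. Write $u=(u_0,u')\in\R\times\R^n$, and $\xi=u'/u_0$ when $u_0\ne0$. Fix integers $r$ and $m$, independent of $j$, such that $r\ge\deg(h^2X)$ is odd, $m\ge\kappa+r+6$, and
\[
s:=m+\tfrac{r-1}2\quad\text{is odd and larger than }\deg(hE).
\]
The field $f(u)=u_0^r\,(0,(h^2X)(\xi))$ is a homogeneous polynomial of degree $r$. The matrix
\[
\Omega(u)=|u|^{2m-2}\big(f(u)u^T-uf(u)^T\big)
\]
is skew-symmetric, and its entries are forms of degree $2s$. On $\Sp^n\cap\{u_0\ne0\}$, the tangent field $\Omega(u)u$ acts on functions of $\xi$ as $u_0^{r-1}h^2X$.

Define $\Psi_0$ on $\Sp^n$ by $\Psi_0(u)=u_0^{2m}\psi(\xi)$, with $\Psi_0=0$ on the equator $\{u_0=0\}$. Its derivatives of order at most three are bounded by $C|u_0|^{2m-\kappa-6}$. Thus $\Psi_0\in C^3(\Sp^n)$ and
\begin{equation}\label{eq:flat}
|D^i\Psi_0(u)|\le C|u_0|^s,\qquad 0\le i\le3 .
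\end{equation}
Here and in the rest of this section, the constants $C$ are effective.

To lower the degree we use the classical device of taking monomials as new variables. Let $\R^D=(\R^{n+1})^{\otimes s}$, $\Sp=\Sp^{D-1}$ and $\iota(u)=u^{\otimes s}$. Since $s$ is odd, $\iota$ maps $\Sp^n$ diffeomorphically onto a submanifold $\Sigma$ of $\Sp$. We put $\delta(v)=\dist(v,\Sigma)$ for $v\in\Sp$.

A form of degree $s$ in $u$ is linear in $\iota(u)$, and a form of degree $2s$ is quadratic in $\iota(u)$. So we can choose linear maps $L_0,L$ and a skew-symmetric matrix $\widehat\Omega$ of quadratic forms on $\R^D$ such that
\[
L_0(\iota u)=u_0^sh(\xi),\qquad L(\iota u)=u_0^s(hE)(\xi),\qquad \widehat\Omega(\iota u)=\Omega(u).
\]
Define
\[
\ell(v)=|L(v)|^2-L_0(v)^2,\qquad
Y(v)=\sum_{i=1}^s\big(I^{\otimes(i-1)}\otimes\widehat\Omega(v)\otimes I^{\otimes(s-i)}\big)v .
\]
The field $Y$ is a homogeneous cubic, $Y(v)\cdot v=0$, and $Y(\iota u)=D\iota(u)\,\Omega(u)u$. In particular $Y$ is tangent to $\Sigma$.

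A function on $\Sigma$ will be extended to $\R^D\setminus\{0\}$ as follows. We compose it with the nearest point projection in a tubular neighbourhood of $\Sigma$ in $\Sp$, multiply by a fixed cutoff equal to $1$ near $\Sigma$, and extend homogeneously of degree zero. Let $\Psi$ be this extension of $\Psi_0\circ\iota^{-1}$. Then $\|\Psi\|_{C^3(\Sp)}\le C$, and at the points of $\Sigma$ the vector $\nabla\Psi$ is tangent to $\Sigma$. The function $u_0^2=(1+|\xi|^2)^{-1}$ is constant along $X$. Hence, at $\iota(u)\in\Sigma$ with $u_0\ne0$,
\begin{equation}\label{eq:onSigma}
L_0^2=\gamma,\qquad |L|^2=\gamma(W+1),\qquad Y\Psi=\gamma(\oW-W),\qquad \gamma:=u_0^{2s}h^2\ge u_0^{2s}.
\end{equation}
If $u_0=0$, then $L_0$, $L$ and $Y\Psi$ vanish at $\iota(u)$.

Finally, let $\operatorname{Sym}$ denote the symmetrization of tensors. Let $G(v)$ be the sum of $|v|^2|v-\operatorname{Sym}v|^2$ and of the squares of all $2\times2$ minors of $v$, regarded as a matrix in $\R^{n+1}\otimes(\R^{n+1})^{\otimes(s-1)}$. This is a nonnegative quartic form which does not depend on $j$.

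\begin{lemma}\label{lm:G}
On $\Sp$ one has $G\asymp\delta^2$, $|\nabla G|\asymp\delta$ and
\[
|(D^2G)Y|\le C\delta,\qquad |YG|+|\nabla G\cdot\nabla\Psi|\le C\delta^2 .
\]
\end{lemma}

\begin{proof}
A symmetric tensor of the form $u\otimes v'$ is a multiple of $u^{\otimes s}$. So the zero set of $G$ in $\Sp$ is $\Sigma$. The form $G$ is invariant under $O(n+1)$, which acts transitively on $\Sigma$. At $e_0^{\otimes s}$, the kernel of $D^2G$ consists of the symmetric tensors on which the linearized minors vanish. These are the symmetric tensors whose entries with two or more nonzero indices vanish, and they form the tangent space of the cone over $\Sigma$.

Hence $D^2G$ is positive definite in the directions normal to $\Sigma$ in $\Sp$. This gives the two equivalences near $\Sigma$. Away from $\Sigma$ they follow from $v\cdot\nabla G=4G>0$.

On $\Sigma$ we have $\nabla G=0$, and $D^2G$ annihilates the tangent vectors $Y$ and $\nabla\Psi$. So $(D^2G)Y$ vanishes on $\Sigma$, while $YG$ and $\nabla G\cdot\nabla\Psi$ vanish there together with their gradients. Taylor's formula gives the remaining estimates.
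\end{proof}

\begin{proposition}\label{pr:cubic}
\begin{enumerate}[(i)]
\item If $j\notin\Ha$, then $\ell+\frac12Y\Psi\ge-C\delta^2$ on $\Sp$, with $C$ effective.
\item If $j\in\Ha$, then there is $\chi\in C^\infty(\R^D\setminus\{0\})$, homogeneous of degree zero, such that $\max_\Sigma\chi>1$, $Y\chi=0$ on $\Sigma$, and $\ell+Y\Psi<0$ on $\Sigma\cap\{\chi\ge1\}$. Moreover, the flow of $Y$ on $\Sigma$ has an invariant probability measure $\mu$ with $\int\ell\,d\mu<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $v\in\Sp$, and let $v_0=\iota(u)$ be a point of $\Sigma$ nearest to $v$. By linearity of $L$ and $L_0$,
\[
\ell(v)\ge\tfrac12|L(v_0)|^2-\tfrac32L_0(v_0)^2-C\delta^2 .
\]
By \eqref{eq:flat}, $|\nabla(Y\Psi)(v_0)|\le C|u_0|^s$, and so
\[
Y\Psi(v)\ge Y\Psi(v_0)-C|u_0|^s\delta-C\delta^2 .
\]
If $u_0=0$, this proves the claim. Otherwise \eqref{eq:onSigma} and $\oW\ge3$ give
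\begin{align*}
\ell(v)+\tfrac12Y\Psi(v)&\ge\gamma\big(\tfrac12\oW-1\big)-C|u_0|^s\delta-C\delta^2\\
&\ge\tfrac12u_0^{2s}-C|u_0|^s\delta-C\delta^2\ge-\big(C+\tfrac12C^2\big)\delta^2 .
\end{align*}

(ii) Take $\chi_0$ as in Remark \ref{rm:bump}, supported in $\{\oW<0\}$ and with $\max\chi_0>1$. The function $\iota(u)\mapsto\chi_0(\xi)$, continued by zero where $u_0=0$, is smooth on $\Sigma$. Let $\chi$ be its extension. The first three properties hold because $X\chi_0=0$ and, by \eqref{eq:onSigma}, $\ell+Y\Psi=\gamma\oW$. The nonempty compact invariant set $\Sigma\cap\{\chi\ge1\}$ carries an invariant probability measure $\mu$. Since $\int Y\Psi\,d\mu=0$, we get $\int\ell\,d\mu<0$.
\end{proof}

\section{Solvability in $C_b(\R^N)$}\label{sec:Cb}

For $A=\Delta+F\cdot\nabla$ and $f\in C_b(\R^N)$, the function $T(t)f$ is a bounded classical solution of
\begin{equation}\label{eq:cauchy}
u_t=Au,\qquad u(0)=f .
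\end{equation}
The number $1-T(t)\mathbf 1(x)$ is the probability that the diffusion associated with $A$, started at $x$, explodes by time $t$.

We use the following standard result. Suppose that $1\le\varphi\in C^2(\R^N)$ tends to infinity at infinity and satisfies $A\varphi\le C-\varphi$. Then bounded solutions of \eqref{eq:cauchy} are unique \cite[Theorem 4.1.3]{LB}. Since the transition density is positive and continuous, \cite[Theorem 6.1]{MT} also provides an invariant probability measure $\mu$ and constants $C,\lambda>0$ such that
\begin{equation}\label{eq:ergodic}
\Big|T(t)f(x)-\int f\,d\mu\Big|\le Ce^{-\lambda t}\varphi(x)\|f\|_\infty .
\end{equation}

\begin{theorem}\label{th:Cb}
There are $N\in\N$ and a computable sequence $(F_j)$ of cubic vector fields on $\R^N$, with rational coefficients, such that $A=\Delta+F_j\cdot\nabla$ has the following properties.
\begin{enumerate}[(i)]
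\item If $j\notin\Ha$, then bounded solutions of \eqref{eq:cauchy} are unique. There is an invariant probability measure, and \eqref{eq:ergodic} holds with $\varphi\asymp1+|x|^4$.
\item If $j\in\Ha$, then the diffusion explodes with positive probability from every point. Bounded solutions are not unique, and $T(t)$ has no invariant probability measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $N=D$ and
\[
F_j(v)=Y_1(v)-v,\qquad Y_1=Y-\varepsilon\,\ell(v)\,v-K\nabla G .
\]
The rational numbers $K\geq 1$ and $\varepsilon>0$ are chosen as follows. Put $\widehat G=G/|v|^4$. On $\Sp$ we have $Y_1\widehat G=YG-K|\nabla G-4Gv|^2$. By Lemma \ref{lm:G} there is an effective $K$ such that
\begin{equation}\label{eq:attract}
Y_1\widehat G\le-|v|^2\widehat G\quad\text{in a conic neighbourhood of }\Sigma .
\end{equation}
Let $U=|v|e^{-\varepsilon\Psi/2}$. If $j\notin\Ha$, then Proposition \ref{pr:cubic}(i) and Lemma \ref{lm:G} give, on $\Sp$,
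\[
Y_1\log U=-\varepsilon\big(\ell+\tfrac12Y\Psi\big)-4KG+\tfrac{\varepsilon K}2\nabla G\cdot\nabla\Psi\le C\varepsilon K\delta^2-4KG .
\]
The constant $C$ is computed without knowing whether $j\in\Ha$. So we can fix an effective $\varepsilon$ for which the right hand side is nonpositive. From now on the constants need not be effective.

(i) By homogeneity $Y_1U\le0$ on $\R^D\setminus\{0\}$. The function $\varphi=1+U^4$ belongs to $C^2(\R^D)$, and
\[
A\varphi\le C|v|^2-4U^4\le C'-\varphi .
\]
So the result quoted above applies.

(ii) We construct a subsolution which is bounded above. Let $U_1=|v|e^{-\varepsilon\Psi}$. On $\Sigma\cap\{\chi\ge1\}$ we have $Y_1\log U_1=-\varepsilon(\ell+Y\Psi)>0$, and on $\Sigma$ we have $Y_1\chi=0$. By compactness and homogeneity there are $\eta,c_1,C_1>0$ such that, on the cone $\Gamma=\{\chi\ge1,\ \widehat G\le\eta\}$, inequality \eqref{eq:attract} holds and
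\[
c_1|v|^2\le Y_1\log U_1\le C_1|v|^2,\qquad |Y_1\chi|\le C_1|v|^2\widehat G^{1/2}.
\]
Set $\chi_*=\max\chi$, $\theta=\min\{1,1/(2C_1)\}$ and $K_1=\max\{\chi_*^2/\eta,\ C_1^2/(c_1\theta)\}$. For $R\ge1$ define
\[
g=(U_1/R)^\theta,\qquad \phi=\chi-1-\frac1g-K_1g\,\widehat G,\qquad \mathcal O=\{v\neq0:\phi(v)>0\}.
\]
The set $\mathcal O$ is nonempty. Indeed, it contains the far part of any ray through a point of $\Sigma$ at which $\chi>1$. In $\mathcal O$ we have $\chi>1$, $1/g<\chi_*$ and $K_1g\widehat G<\chi_*$. Hence $\mathcal O\subset\Gamma$, and $|v|\ge c_2R$ in $\mathcal O$ with $c_2>0$ independent of $R$. Therefore, in $\mathcal O$,
\[
Y_1\phi\ge|v|^2\Big(-C_1\widehat G^{1/2}+\frac{c_1\theta}g+\frac{K_1}2g\,\widehat G\Big)\ge\frac{c_1\theta|v|^2}{2g}.
\]
Suppose that $c_2R\ge1$. Then in $\mathcal O$, with $C$ independent of $R$,
\[
g\le C|v|,\qquad |v\cdot\nabla\phi|\le2\chi_*,\qquad |\Delta\phi|\le C|v|^{-2}(1+g^{-1}+g)\le C .
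\]
It follows that $A\phi\ge C^{-1}|v|-C$. For $R$ large we obtain $A\phi\ge\chi_*\ge\phi$ in $\mathcal O$.

The function $u_\rho=1-\int_0^\infty e^{-t}T_\rho(t)\mathbf 1\,dt$ is nonnegative, solves $u_\rho=Au_\rho$ in $B(\rho)$, and equals $1$ on $\partial B(\rho)$. The maximum principle in $\mathcal O\cap B(\rho)$ gives $\phi\le\chi_*u_\rho$ there. Letting $\rho\to\infty$, we see that
\[
u=1-\int_0^\infty e^{-t}T(t)\mathbf 1\,dt
\]
is a nonnegative and nonzero solution of $u=Au$. By the strong maximum principle, $u>0$ everywhere. This proves explosion from every point. In particular $\mathbf 1$ and $T(t)\mathbf 1$ are different bounded solutions with the same initial datum. An invariant probability measure $\mu$ would satisfy $\int u\,d\mu=0$, which is impossible.
\end{proof}

\section{Generation of semigroups in $L^p(\R^N)$}\label{sec:Lp}

We first collect the standard arguments which turn estimates on balls into properties of the minimal semigroup.

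\begin{lemma}\label{lm:minimal}
\begin{enumerate}[(i)]
\item Assume that $\|T_R(t)\|_{\mathcal L(L^p)}\le Ce^{\omega t}$, with $C$ and $\omega$ independent of $R$. Then $T(t)$ is strongly continuous in $L^p(\R^N)$, and its generator extends $(A,C_c^\infty(\R^N))$.
\item Assume that the bound in (i) holds for every $p$. Let $m\asymp1$ be a weight. Assume that there are $C,\nu>0$ such that, for all $R>0$, $p\ge2$ and $0\le f\in C_c^\infty(B(R))$, the function $u=T_R(t)f$ satisfies
\begin{equation}\label{eq:energy}
\frac d{dt}\int m\,u^p\le-\frac1C\int|\nabla u^{p/2}|^2+Cp^\nu\int m\,u^p .
\end{equation}
Then $A$ is well posed.
\item Assume in addition that $\int_0^1\!\int(|\nabla u|^2+\Lambda u^2)\,dx\,dt\le C\|f\|_2^2$, where $\inf\Lambda>0$ and $\Lambda(x)\to\infty$ as $|x|\to\infty$. Then $T(t)$ is compact in every $L^p(\R^N)$ for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By monotone convergence, $T_R(t)\to T(t)$ strongly in $L^p$. For $f\in C_c^\infty(\R^N)$ we pass to the limit in $T_R(t)f-f=\int_0^tT_R(s)Af\,ds$. Both assertions follow.

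(ii) We use Nash's iteration. Put $\omega_p=Cp^\nu$. For $0\le s\le t$, \eqref{eq:energy} gives $\int m\,u(s)^p\le b:=e^{\omega_{2p}t}\int mf^p$. Apply Nash's inequality $\|g\|_2^{2+4/N}\le C\|\nabla g\|_2^2\|g\|_1^{4/N}$ to $g=u^p$. Then $y(s)=e^{-\omega_{2p}s}\int m\,u(s)^{2p}$ satisfies $y'\le-C^{-1}b^{-4/N}y^{1+2/N}$. Integrating, we get
\[
\|T_R(t)f\|_{L^{2p}(m)}\le(C/t)^{N/(4p)}e^{\omega_{2p}t}\|f\|_{L^p(m)} .
\]
We use this successively with $p=2^i$ and time steps $t_i=t\,2^{-(\nu+1)i}$, $i\ge1$. The product of the constants converges, and $\sum_it_i\le t$. This bounds $T_R(t)$ from $L^2$ to $L^\infty$, uniformly in $R$.

(iii) By lower semicontinuity, the integral bound holds for $T(t)f$ whenever $0\le f\in L^2$. Fix $0<t\le1$. The set $\mathcal K=\{g:\int(|\nabla g|^2+\Lambda g^2)\le C/t\}$ is compact in $L^2$. If $f\ge0$ and $\|f\|_2\le1$, then $T(s)f\in\mathcal K$ for some $s\in(0,t)$. So $T(t)f$ lies in $\{T(r)g:0\le r\le t,\ g\in\mathcal K\}$, which is compact by strong continuity. Thus $T(t)$ is compact in $L^2$. By interpolation it is compact in every $L^p$, see \cite[Theorem 1.6.1]{Da}.
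\end{proof}

Next we prove a necessary condition. For a homogeneous polynomial field $F$ on $\R^l$, let $\theta_\tau$ be the flow of $F(y)-(F(y)\cdot y)y$ on $\Sp^{l-1}$. We denote by $\mathcal I(F)$ the set of its invariant probability measures.

\begin{lemma}\label{lm:necessary}
Write $x=(x',y)\in\R^{N-l}\times\R^l$. Let $F$ be a homogeneous polynomial field of degree $d>1$ on $\R^l$, let $c_0\ge0$, and put $A_0=F(y)\cdot\nabla_y-c_0|y|^{d-1}$. Let $0\neq\chi\in C_c^\infty(\R^{N-l})$, with $\chi=1$ if $l=N$. Assume that, for each compact $\mathcal K\subset\R^l\setminus\{0\}$,
\begin{equation}\label{eq:approx}
\big\|(A-A_0)\big(\chi(x')g(y/R)\big)\big\|_p\le o\big(R^{d-1+l/p}\big)\,\|g\|_{C^2}\qquad\text{as }R\to\infty,
\end{equation}
uniformly for smooth $g$ supported in $\mathcal K$. If $A$ generates in $L^p$, then
\[
\int(\dv F+pc_0)\,d\mu\ge0\qquad\text{for all }\mu\in\mathcal I(F).
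\]
\end{lemma}

\begin{proof}
Let $S(t)$ be the semigroup, with $\|S(t)\|\le M_1$ for $t\le1$. Let $\Xi_t$ be the local flow of $F$, and let $y(t)$, $0\le t\le t_0$, be a nonzero trajectory. Take a smooth $g_0$ supported in a small neighbourhood of $y(t_0)$. The function
\[
g(t,y)=g_0(\Xi_ty)\exp\Big(-c_0\int_0^t|\Xi_sy|^{d-1}ds\Big),\qquad0\le t\le t_0,
\]
continued by zero, is smooth and solves $g_t=A_0g$. It is supported in a fixed compact subset of $\R^l\setminus\{0\}$. By homogeneity, $u(t)=\chi(x')g(R^{d-1}t,y/R)$ also solves $u_t=A_0u$. Since $u$ is a smooth curve of test functions,
\[
u(t)=S(t)u(0)+\int_0^tS(t-s)(A_0-A)u(s)\,ds .
\]
Take $t=t_0R^{1-d}$, divide by $R^{l/p}$ and let $R\to\infty$. By \eqref{eq:approx} we obtain $\|g(t_0)\|_p\le M_1\|g_0\|_p$. We now use Liouville's formula for the Jacobian of $\Xi_{t_0}$ and shrink the support of $g_0$ to the point $y(t_0)$. This gives
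\[
\int_0^{t_0}\big(\dv F(y(t))+pc_0|y(t)|^{d-1}\big)\,dt\ge-p\log M_1 .
\]
In the time $d\tau=|y|^{d-1}dt$, the direction $y/|y|$ follows $\theta_\tau$. Every finite piece of an orbit of $\theta_\tau$ arises in this way, since $\frac d{d\tau}\log|y|$ is bounded. Therefore $\int_0^{\tau_0}(\dv F+pc_0)\circ\theta_\tau\,d\tau\ge-p\log M_1$ on $\Sp^{l-1}$, for every $\tau_0>0$. It remains to integrate with respect to $\mu$ and let $\tau_0\to\infty$.
\end{proof}

We now consider $A=q\Delta+F\cdot\nabla-V$. Either $q=1+|x|^\alpha$ and $V=c|x|^\beta$ as in \eqref{eq:AF}, or $q=1$ and $V=0$. Let $m\in C^2(\R^N)$ with $m\asymp1$, and let $u=T_R(t)f$ with $0\le f\in C_c^\infty(B(R))$. Integration by parts, which for $p<2$ is justified by \cite{MS2}, gives
\begin{equation}\label{eq:identity}
\begin{split}
\frac d{dt}\int m\,u^p={}&-\frac{4(p-1)}p\int mq\,|\nabla u^{p/2}|^2\\
&+\int\big(\Delta(qm)-\dv(mF)-pVm\big)u^p .
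\end{split}
\end{equation}
By Lemma \ref{lm:minimal}, $A$ is therefore well posed as soon as
\begin{equation}\label{eq:weight}
\Delta(qm)-\dv(mF)-Vm\le\omega m\qquad\text{for some }\omega\in\R .
\end{equation}
If $V=c|x|^\beta$, we may take $\Lambda=1+V$, and the semigroup is also compact.

The first part of the next theorem is the usual divergence condition, cf. \cite{AMP,MPPS}. We include it to complete the picture.

\begin{theorem}\label{th:critical}
Assume that $\alpha>2$, $\beta>\alpha-2$ and $c>0$. Let $F$ be a polynomial vector field of degree $d$ on $\R^N$, with leading homogeneous part $F^{(d)}$.
\begin{enumerate}[(i)]
\item If $d<\beta+1$, then $A_F$ is well posed and its semigroup is compact.
\item If $d=\beta+1$, put
\[
p_*=\frac1c\,\max_{\mu\in\mathcal I(F^{(d)})}\int\big(-\dv F^{(d)}\big)\,d\mu .
\]
Then $A_F$ generates in $L^p$ if $p>p_*$, and it does not if $p<p_*$.
\end{enumerate}
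\end{theorem}

\begin{proof}
(i) Inequality \eqref{eq:weight} holds with $m=1$.

(ii) Condition \eqref{eq:approx} holds with $l=N$, the field $F^{(d)}$ and $c_0=c$, because $\alpha-2<d-1$. So Lemma \ref{lm:necessary} excludes generation for $p<p_*$.

Let $p>p_*$, and put $g=\dv F^{(d)}+pc$ on $\Sp^{N-1}$. Then $\int g\,d\mu\ge2\eta:=c(p-p_*)$ for all $\mu\in\mathcal I(F^{(d)})$. Weak limits of averages over longer and longer pieces of orbits are invariant measures. Hence there is $\tau_0>0$ such that $g_{\tau_0}:=\frac1{\tau_0}\int_0^{\tau_0}g\circ\theta_\tau\,d\tau\ge\eta$ on $\Sp^{N-1}$. Let
\[
\varphi=\frac1{\tau_0}\int_0^{\tau_0}(\tau_0-\tau)\,g\circ\theta_\tau\,d\tau,
\]
extended homogeneously of degree zero. Then $g+F^{(d)}\varphi=g_{\tau_0}$ on $\Sp^{N-1}$. Take a positive $m\in C^2(\R^N)$ equal to $e^\varphi$ for $|x|\ge1$. For such $x$,
\[
\dv(mF^{(d)})+pVm\ge\eta\,m|x|^\beta,
\]
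while $\Delta(qm)-\dv(m(F-F^{(d)}))=o(|x|^\beta)$. So the coefficient of $u^p$ in \eqref{eq:identity} is bounded above, and Lemma \ref{lm:minimal}(i) applies.
\end{proof}

We come to the main result of the paper.

\begin{theorem}\label{th:main}
There is $N\in\N$ such that, for every odd $d\ge3$, there is a computable sequence $(F_j)$ of homogeneous polynomial vector fields of degree $d$ on $\R^N$, with rational coefficients, which has the following property. Let
\[
A=\Delta+F_j\cdot\nabla\qquad\text{or}\qquad A=(1+|x|^\alpha)\Delta+F_j\cdot\nabla-c|x|^\beta,
\]
where $0<\alpha-2<\beta<d-1$ and $c>0$.
\begin{enumerate}[(i)]
\item If $j\notin\Ha$, then $A$ is well posed. In the second case the semigroup is also compact.
\item If $j\in\Ha$, then $A$ is ill posed.
\end{enumerate}
The same holds in every dimension $N\ge14$, for all sufficiently large odd $d$.
\end{theorem}

\begin{proof}
{\em Step 1.} Suppose that we can compute a homogeneous polynomial field $F^0$ on $\R^N$, of odd degree $d_0\le d$, and a form $\mathfrak q$ of degree $d_0-1$, such that:
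\begin{enumerate}[(a)]
\item if $j\notin\Ha$, then $\mathfrak q+F^0\varphi\ge0$ for some $\varphi\in C^2(\R^N\setminus\{0\})$ homogeneous of degree zero;
\item if $j\in\Ha$, then $\int\mathfrak q\,d\mu<0$ for some $\mu\in\mathcal I(F^0)$.
\end{enumerate}
Define
\[
F_j=|x|^{d-d_0}F^0+b(x)\,x,\qquad b=\frac{|x|^{d-d_0}\mathfrak q-\dv(|x|^{d-d_0}F^0)}{N+d-1}.
\]
By Euler's identity, $\dv F_j=|x|^{d-d_0}\mathfrak q$. Moreover $\mathcal I(F_j)=\mathcal I(F^0)$.

If $j\notin\Ha$, take a positive $m\in C^2(\R^N)$ equal to $e^\varphi$ for $|x|\ge1$. For such $x$,
\[
\dv(mF_j)=m|x|^{d-d_0}(\mathfrak q+F^0\varphi)\ge0 .
\]
The function $\Delta(qm)$ is bounded in the first case, and it is $O(|x|^{\alpha-2})$ at infinity in the second. So \eqref{eq:weight} holds, and (i) follows.

Since $\alpha-2<\beta<d-1$, condition \eqref{eq:approx} holds in both cases with $l=N$, the field $F_j$ and $c_0=0$. Thus (b) and Lemma \ref{lm:necessary} give (ii).

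{\em Step 2.} We construct $F^0$ and $\mathfrak q$ with $d_0=3$ and $N=2D$. Write $x=(v,\sigma)\in\R^D\times\R^D$ and set
\[
F^0(x)=\big(Y(v),\nabla G(v)\big),\qquad \mathfrak q(x)=\ell(v)+K'|\sigma|^2,
\]
\[
\varphi(x)=\frac{\frac12|v|^4\Psi(v)+K\,\sigma\cdot\nabla G(v)}{|x|^4}.
\]
The integers $K,K'\ge1$ are chosen below. The function $|v|^4\Psi(v)$ is of class $C^3$ on $\R^D$, so $\varphi\in C^3(\R^N\setminus\{0\})$. Since $Y\cdot v=0$, we have for $|x|=1$
\[
F^0\varphi=\tfrac12|v|^4Y\Psi+K|\nabla G|^2+K\,\sigma\cdot(D^2G)Y-4\varphi\,\sigma\cdot\nabla G .
\]
Let $j\notin\Ha$. By Proposition \ref{pr:cubic}(i), Lemma \ref{lm:G} and homogeneity, for $|v|\le1$,
\[
|v|^4\big(\ell+\tfrac12Y\Psi\big)\ge-C|\nabla G|^2,\qquad |(D^2G)Y|\le C|\nabla G| .
\]
For $|x|=1$ we also have $|\varphi|\le CK$ and $\ell\ge|v|^4\ell-C|\sigma|^2$. Hence
\[
\ell+F^0\varphi\ge(K-C)|\nabla G|^2-CK|\sigma|\,|\nabla G|-C|\sigma|^2,
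\]
with an effective constant $C$ independent of $K$. Choose $K\ge C+1$ and then $K'\ge C^2K^2+C$. This gives (a).

On $\Sigma\times\{0\}$ we have $F^0=(Y,0)$ and $\mathfrak q=\ell$. So (b) follows from Proposition \ref{pr:cubic}(ii).

{\em Step 3.} Given $N\ge14$, take $k=N-5$, so that $N=n+1$. Let $F^0(u)=\Omega(u)u$, $d_0=2s+1$, $\mathfrak q=\ell\circ\iota$ and $\varphi(u)=\Psi_0(u/|u|)$. By \eqref{eq:onSigma}, the function $\mathfrak q+F^0\varphi$ equals $\gamma\oW$ on $\Sp^n\cap\{u_0\ne0\}$, and it vanishes on the equator. This gives (a). For (b), pull back by $\iota$ the measure of Proposition \ref{pr:cubic}(ii).
\end{proof}

\begin{remark}
Let $\mathcal S$ be a recursively enumerable set of rational cubic fields on $\R^N$, such that $\Delta+F\cdot\nabla$ generates in some $L^p$ for each $F\in\mathcal S$. Then $\mathcal S$ misses a field for which the operator is well posed. Otherwise $\N\setminus\Ha=\{j:F_j\in\mathcal S\}$ would be recursively enumerable. This applies, for instance, to the set of fields for which generation can be proved in a given sound and recursively axiomatized theory.
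\end{remark}

\begin{remark}
For affine $F$ the operator $\Delta+F\cdot\nabla$ is well posed, by \eqref{eq:weight} with $m=1$. We do not know whether generation is decidable for quadratic drifts, or in dimensions $2\le N\le13$. Theorem \ref{th:critical} makes no claim for $p=p_*$.
\end{remark}

\section{Analytic semigroups and the spectrum}\label{sec:analytic}

In this section the Diophantine equation is placed in the diffusion matrix, and the lower order term is fixed. We return to the objects of Proposition \ref{pr:flow}. Choose an effective polynomial $\rho=C(1+|\xi|^2)^{\kappa'}$ such that
\[
\rho\ge2|\psi|,\qquad \rho\ge4\pi(1+|W|).
\]
Note that $X\rho=0$. On $\R^{n+2}$, with coordinates $\zeta=(\xi,a,b)$, put $\varrho^2=a^2+b^2$ and
\[
\widehat X=X+\rho^{-1}\big(b\,\partial_a+Wa\,\partial_b\big),\qquad Z_0=4h\rho\,(1+\varrho^2)(1+|\xi|^2)\,\widehat X .
\]
The field $\widehat X$ is smooth and divergence free, and $Z_0$ is polynomial. Along $\widehat X$ the variable $a$ solves a Hill equation. The next lemma exploits the fact that this equation is hyperbolic where $\oW\ge3$ and elliptic where $\oW\le-\frac12$.

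\begin{lemma}\label{lm:hill}
\begin{enumerate}[(i)]
\item If $j\notin\Ha$, then $\int(1+|\xi|^2)\varrho^2|u|^2\le\int|Z_0u|^2$ for all $u\in C_c^\infty(\R^{n+2})$.
\item If $j\in\Ha$, then $Z_0\chi_1=0$ for some nonzero $\chi_1\in C_c^\infty(\R^{n+2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $J=\rho\,ab+\psi a^2$ satisfies $|J|\le\rho\varrho^2$ and
\[
\widehat XJ=b^2+\oW a^2+2\rho^{-1}\psi\,ab\ge\tfrac12\varrho^2 .
\]
Integrating by parts, we get $\frac12\int\varrho^2|u|^2\le2\int\rho\varrho^2|u|\,|\widehat Xu|$. By the Cauchy--Schwarz inequality, $\int\varrho^2|u|^2\le16\int\rho^2\varrho^2|\widehat Xu|^2$. Since $\widehat X|\xi|^2=0$, it suffices to apply this to $(1+|\xi|^2)^{1/2}u$.

(ii) Let $\mathcal U_\tau(\xi)\in SL_2(\R)$ be the solution of
\[
\frac d{d\tau}\mathcal U_\tau=\frac1\rho\begin{pmatrix}0&1\\ W(\Phi_\tau\xi)&0\end{pmatrix}\mathcal U_\tau,\qquad\mathcal U_0=I,
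\]
and let $\mathcal M=\mathcal U_{2\pi}$. At $\xi^*$ put $\varepsilon=2\pi/\rho$ and $W_*=\max_\tau|W(\Phi_\tau\xi^*)|$. Then $\varepsilon\le\frac12$ and $\varepsilon W_*\le\frac12$. Expand $\mathcal M$ in iterated integrals. The terms of odd order have trace zero, and the term of order two has trace $\varepsilon^2\oW$. The trace of the term of order $2i$ is at most $2(\varepsilon^2W_*)^i/(2i)!$ in modulus. Therefore
\[
\big|\tr\mathcal M(\xi^*)-2-\varepsilon^2\oW(\xi^*)\big|\le\varepsilon^4W_*^2\le\tfrac14\varepsilon^2 ,
\]
and so $0<\tr\mathcal M(\xi^*)<2$.

By periodicity, $\mathcal M(\Phi_\tau\xi)=\mathcal U_\tau\mathcal M(\xi)\,\mathcal U_\tau^{-1}$. Hence the nonempty open set $\mathcal O=\{|\tr\mathcal M|<2\}$ is invariant. The classical quadratic invariant
\[
\mathcal J(\xi,a,b)=\det\big(\mathbf v,\mathcal M(\xi)\mathbf v\big),\qquad\mathbf v=(a,b)^T,
\]
satisfies $\widehat X\mathcal J=0$. As a quadratic form in $\mathbf v$ it has discriminant $(\tr\mathcal M)^2-4$, so it is definite for $\xi\in\mathcal O$. Take $\chi_0$ supported in $\mathcal O$ as in Remark \ref{rm:bump}, and $\vartheta\in C_c^\infty(\R)$ with $\vartheta(0)=1$. Then $\chi_1=\chi_0(\xi)\,\vartheta(\mathcal J)$ has the required properties.
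\end{proof}

\begin{theorem}\label{th:analytic}
Assume that $N\ge17$. There is a computable sequence $(Q_j)$ of symmetric polynomial matrices on $\R^N$, with rational coefficients, bounded degree and $Q_j\ge I$, which has the following property. Let $H$ be the Friedrichs extension of $-\dv(Q_j\nabla)$ in $L^2(\R^N)$, and let
\[
A=\dv(Q_j\nabla)-x_N^3\,\partial_{x_N}.
\]
\begin{enumerate}[(i)]
\item If $j\notin\Ha$, then $H\ge1$ and $H$ has compact resolvent. The operator $A$ is well posed, and its semigroup is analytic and compact in every $L^p(\R^N)$.
\item If $j\in\Ha$, then $\sigma(H)=[0,\infty)$ and $A$ is ill posed.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $k=N-8$ and write $x=(\zeta,\lambda,x_N)\in\R^{n+2}\times\R\times\R$. Fix an integer $d\ge\max\{5,\deg Z_0\}$ independent of $j$. Let $\omega=(1+x_N^2)^2$ and
\[
Z(x)=(2\omega\lambda)^d\,\big(Z_0(\zeta/\lambda),0,0\big),\qquad Q_j=I+Z\otimes Z .
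\]
The field $Z$ is polynomial. The form of $H$ is $\mathfrak a(u)=\int(|\nabla u|^2+|Zu|^2)$.

{\em Step 1.} Let $j\notin\Ha$ and $u\in C_c^\infty(\R^N)$. Rescaling Lemma \ref{lm:hill}(i) for fixed $\lambda\ne0$ and $x_N$, we get
\begin{equation}\label{eq:a1}
\mathfrak a(u)\ge\int|\nabla u|^2+\int(2\omega)^{2d}\lambda^{2d-6}(\lambda^2+|\xi|^2)\varrho^2|u|^2 .
\end{equation}
We now use zero point energies, as in \cite{Si}. For $\eta\geq0$ one has $-\Delta_{a,b}+\eta^2\varrho^2\ge2\eta$. Hence
\begin{equation}\label{eq:a2}
\mathfrak a(u)\ge\int|\partial_\lambda u|^2+\int(2\omega)^d|\lambda|^{d-3}(\lambda^2+|\xi|^2)^{1/2}|u|^2 .
\end{equation}
Next, $-\partial_\lambda^2+4\lambda^2\ge2$, and $4\lambda^2\le1+|2\lambda|^i$ for $i\ge2$. By scaling,
\[
-\partial_\lambda^2+\eta^2|2\eta\lambda|^i\ge\eta^2 .
\]
We apply this in \eqref{eq:a2} with $(i,\eta)=(d-2,\omega)$ and with $(i,\eta)=(d-3,|\xi|^{1/(d-1)})$. We apply it in \eqref{eq:a1} with $(i,\eta)=(2d-4,\varrho^{1/(d-1)})$. Together with \eqref{eq:a2} itself, this shows that $\mathfrak a(u)\ge\int\Lambda_i|u|^2$ for each of the weights
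\[
\Lambda_1=(1+x_N^2)^4,\qquad\Lambda_2=|\xi|^{2/(d-1)},\qquad\Lambda_3=\varrho^{2/(d-1)},\qquad\Lambda_4=|\lambda|^{d-2}.
\]
The first inequality gives $H\ge1$. The mean $\Lambda$ of the four weights tends to infinity at infinity, and $2\mathfrak a(u)\ge\int(|\nabla u|^2+\Lambda|u|^2)$. So $H$ has compact resolvent.

{\em Step 2.} Again let $j\notin\Ha$. For $u\in W^{2,p}(B(R))\cap W_0^{1,p}(B(R))$ put $u^*=\bar u|u|^{p-2}$ and
\[
\mathcal E=\int_{\{u\ne0\}}|u|^{p-2}\,Q_j\nabla u\cdot\nabla\bar u,\qquad \mathcal D=-\int\dv(Q_j\nabla u)\,u^* .
\]
Integration by parts \cite{MS2} gives
\[
\re\mathcal D\ge\min\{1,p-1\}\,\mathcal E,\qquad|\mathcal D|\le(1+|p-2|)\,\mathcal E,
\]
and $\mathcal D=(p-1)\mathcal E$ if $u\ge0$. Step 1, applied by density to $|u|^{p/2}\in W_0^{1,2}(B(R))$, yields $\int x_N^8|u|^p\le p^2\mathcal E$. By H\"older's and Young's inequalities, for every $\varepsilon>0$,
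\begin{align*}
\Big|\int x_N^3\,\partial_{x_N}u\;u^*\Big|&\le\mathcal E^{1/2}\Big(\int x_N^6|u|^p\Big)^{1/2}\\
&\le p^{3/4}\mathcal E^{7/8}\|u\|_p^{p/8}\le\varepsilon\mathcal E+\varepsilon^{-7}p^6\|u\|_p^p .
\end{align*}
Hence there are $\omega_p\in\R$ and $\theta_p>0$, independent of $R$, such that $e^{i\theta}(A-\omega_p)$ is dissipative in $L^p(B(R))$ for $|\theta|\le\theta_p$. It follows that $\|T_R(z)\|\le e^{\omega_p\re z}$ for $|\arg z|<\theta_p$. By Lemma \ref{lm:minimal}(i) and Vitali's theorem, $T(t)$ is strongly continuous and analytic in $L^p(\R^N)$.

For $p\ge2$ and $u=T_R(t)f\ge0$, we take $\varepsilon=\frac12$ and find
\[
\frac d{dt}\int u^p\le-p\big(p-\tfrac32\big)\mathcal E+2^7p^7\int u^p\le-\mathfrak a(u^{p/2})+2^7p^7\int u^p .
\]
So parts (ii) and (iii) of Lemma \ref{lm:minimal} apply, with $m=1$ and the weight $\Lambda$ of Step 1. This proves (i).

{\em Step 3.} Let $j\in\Ha$. Take $0\ne\vartheta\in C_c^\infty(0,\infty)$. For $x'=(\zeta,\lambda)$ put $\chi(x')=\chi_1(\zeta/\lambda)\vartheta(\lambda)$, so that $\chi\in C_c^\infty(\R^{N-1})$. By Lemma \ref{lm:hill}(ii), every function $u=\chi(x'/R)\,g(x_N)$ with $R>0$ satisfies $Zu=0$. Hence $\dv(Q_j\nabla u)=\Delta u$.

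For $\eta\in\R$ let $u_R=e^{i\eta x_N}\chi(x'/R)\,\vartheta(x_N/R)$. Then $\|(H-\eta^2)u_R\|_2\le CR^{-1}\|u_R\|_2$ for $R\ge1$. Since $H\ge0$, we conclude that $\sigma(H)=[0,\infty)$.

Finally, \eqref{eq:approx} holds with $l=1$, $F(y)=-y^3$ and $c_0=0$, because $A-A_0$ acts as $\Delta$ on the functions that occur there. Since $\dv F=-3$ on $\Sp^0$, Lemma \ref{lm:necessary} shows that $A$ generates in no $L^p$.
\end{proof}

\end{document}
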